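\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{factA}{Fact A}
\newtheorem*{factB}{Fact B}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ov}{\overline}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\title{\bf Equivariant $sl(n)$-link homology by lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Krasner's theorem that Khovanov--Rozansky
$sl_n$-homology extends to an equivariant homology theory of links. We show
that a homotopy equivalence with a crossingless tangle always lifts from the
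ordinary theory to the equivariant one, and that all Reidemeister moves
follow from this. The proof uses one form of Nakayama's lemma three times.
It needs no decomposition of graphs and no calculation for any move.
\end{abstract}

\section{Introduction}

Khovanov homology \cite{Kh1} is built from the Frobenius algebra
$\Z[x]/(x^2)$, the cohomology ring of the two-sphere. Khovanov later showed
\cite{Kh2} that one can use the $U(2)$-equivariant cohomology
$\Z[h,t][x]/(x^2-hx-t)$ instead, and that the variants of Lee and Bar-Natan
are specializations of the resulting theory.

\head{$\mathbf{sl_n}$-link homology}
Khovanov and Rozansky \cite{KR} categorified the quantum $sl_n$-polynomial
$P_n(L)$ by means of matrix factorizations. Their invariant of the unknot is
$\Q[x]/(x^n)$, the cohomology of $\mathbb{CP}^{n-1}$. Krasner \cite{Kr}
constructed its equivariant counterpart. Put
$$R=\Q[a_0,\dots,a_{n-2}],\qquad p(x)=x^n+a_{n-2}x^{n-2}+\dots+a_1x+a_0,$$
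with $\deg x=2$ and $\deg a_i=2(n-i)$. We prove his main theorem in the
following form.

\begin{theorem}\label{main}
Let $n\geq1$. To each oriented link diagram $D$ one can assign a bounded
complex $C_n(D)$ of finitely generated graded free $R$-modules whose homotopy
type depends only on the link $L$. Its cohomology $H_n(L)$ is a bigraded link
invariant with
$$H_n(\mathrm{unknot})=R[x]/(p(x)),$$
where $1$ has degree $1-n$. Setting all $a_i=0$ in $C_n(D)$ gives the
Khovanov--Rozansky complex, whose Euler characteristic is $P_n(L)$.
\end{theorem}

The complex is Krasner's, and we also obtain his invariance theorem for
tangles.

\head{Earlier proofs}
Krasner deforms the direct sum decompositions of \cite{KR}, establishes a
Krull--Schmidt property, and then goes through the Reidemeister moves, drawing
on the calculations of \cite{KR} along the way. Wu \cite{W2} carries this
method over to colored links and supplies the second move with antiparallel
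strands (see the remark after Theorem 1.1 of \cite{W3}). Another route starts
from the foam evaluation formula of Robert and Wagner \cite{RW,ETW}. For braid
closures one can work with Soergel bimodules and Markov moves; compare
\cite{Ra,Be}. These arguments all analyze particular graphs and particular
moves in the presence of the deformation.

\head{Lifting}
No such analysis is necessary. We take as given the undeformed theory to which
Theorem \ref{main} refers, and quote two statements about it from \cite{KR}:
it is a tangle invariant, and the cohomology of a closed graph lies in a single
parity. We use nothing from their proofs, and we quote no result about a
deformed theory.

The problem is that complexes which are equivalent at $a_i=0$ need not be
equivalent over $R$. For example, $R\xrightarrow{a_0}R$ and $R\xrightarrow{0}R$
are not. The obstructions to lifting an equivalence, however, are self-maps of
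cohomological degree one, and the complex of a crossingless tangle has none,
since it has only one term. This settles every move with a crossingless side.
The third move is a composite of two moves of that kind.

The closest precedent is the work of Gorsky and Hogancamp
\cite[Lemma 2.19, Proposition 2.20]{GH}, who lift equivalences between
invertible complexes of bimodules to a different deformation, the
$y$-ification. Our Proposition \ref{lift} follows their pattern. Testing a
given map of factorizations at $a_i=0$ is Krasner's idea
\cite[Proposition 7]{Kr}, the use of parity to control deformed graph
cohomology goes back to Gornik \cite{G}, and simplifying a tangle by attaching
inverse crossings is a device of Bar-Natan \cite[Section 8]{BN}. What we add is
that the equivalences themselves lift, so that equivariant invariance is a
formal consequence of the two statements above.

Section 2 contains the algebra and shows that morphisms between graphs lift.
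Section 3 defines the complexes of tangles and links, and Section 4 proves
their invariance. Section 5 contains some remarks.

\section{Matrix Factorizations}

\head{Basic definitions:}
Let $\ba=(a_0,\dots,a_{n-2})\subset R$. A bar denotes \emph{reduction} modulo
$\ba$, so that $\ov M=M/\ba M$. Let $S$ be a polynomial ring over $R$ in
variables of degree $2$, and let $\omega\in S$ be homogeneous of degree $2n+2$.
A \emph{factorization} with potential $\omega$ is a graded free $S$-module
$M=M^0\oplus M^1$, possibly of infinite rank, with an odd endomorphism $d$ of
degree $n+1$ such that $d^2=\omega$. We write $\{k\}$ for the shift of degree,
$\langle1\rangle$ for the shift of parity, and $\{b,c\}$ for the factorization
$$S\xrightarrow{\ b\ }S\{n+1-\deg b\}\xrightarrow{\ c\ }S.$$
Potentials add under tensor product.

Throughout, $\Hom_S(M,N)$ is the span of the homogeneous $S$-linear maps. When
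$M$ and $N$ have the same potential it is a $2$-periodic complex, with
cohomology $\Ext_S(M,N)$. The even classes of degree $0$ are the morphisms of
the homotopy category $hmf_\omega$. Reduction gives a map
$\Ext_S(M,N)\to\Ext_{\ov S}(\ov M,\ov N)$ that respects composition.

\head{Complexes over a graded ring:}
The following standard form of Nakayama's lemma is our main tool.

\begin{lemma}\label{nak}
Let $X$ be an ordinary or $2$-periodic complex of graded free $R$-modules, each
bounded below in degree. Suppose that $H(\ov X)$ vanishes outside one
cohomological degree. Then $H(X)$ is a graded free $R$-module, and reduction
induces an isomorphism $H(X)/\ba H(X)\cong H(\ov X)$. In particular, if
$\ov X$ is acyclic then so is $X$.
\end{lemma}

\emph{Proof:} The complex of vector spaces $\ov X$ has a homogeneous basis
$\{\ov e_i,\ \ov v_j,\ d\ov v_j\}$ in which the $\ov e_i$ represent a basis of
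the cohomology. Choose homogeneous lifts $e_i,v_j\in X$. The terms of $X$ are
free and bounded below, and the $a_i$ have positive degree, so
$\{e_i,v_j,dv_j\}$ is an $R$-basis of $X$. The $v_j$ and $dv_j$ span a
contractible subcomplex $V$. The quotient $X/V$ is free on the $e_i$. These lie
in one cohomological degree, so $X/V$ has zero differential. Hence $H(X)=X/V$
and $H(\ov X)=\ov X/\ov V$. $\square$

\head{Planar graphs and matrix factorizations:}
A \emph{graph} is drawn in a disk and has oriented edges and thick edges. Two
oriented edges enter each thick edge at one end, and two leave it at the other.
Oriented edges may end on the boundary or form circles. Each oriented edge
carries at least one mark, each boundary point is a mark, and each mark carries
its own variable. The marks cut the graph into \emph{pieces}, namely arcs and
neighborhoods of thick edges. Let
$$W(x)=(n+1)\int_0^xp(t)\,dt,\qquad\text{so that }\ \ov W=x^{n+1}.$$
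(Krasner uses $W/(n+1)$. Rescaling one of the two differentials of each
factorization passes between the two conventions.)

An arc from $y$ to $x$ is assigned
$\bigl\{\frac{W(x)-W(y)}{x-y},\,x-y\bigr\}$. A thick edge with outgoing marks
$x_1,x_2$ and incoming marks $x_3,x_4$ is assigned
$$\bigl(\{u_1,c_1\}\otimes\{u_2,c_2\}\bigr)\{-1\},\qquad
c_1=x_1+x_2-x_3-x_4,\quad c_2=x_1x_2-x_3x_4,$$
where $u_1,u_2$ are homogeneous and
$u_1c_1+u_2c_2=W(x_1)+W(x_2)-W(x_3)-W(x_4)$. Such $u_i$ exist because
$W(x)+W(y)$ is a polynomial in $x+y$ and $xy$. Their choice does not affect the
isomorphism class. Indeed, two choices differ by $k(c_2,-c_1)$ for some $k$. If
we write the factorization as the exterior algebra on $\theta_1,\theta_2$, the
two differentials are conjugate under multiplication by $1+k\theta_1\theta_2$.
We fix a choice that reduces to the one in \cite{KR}.

For a graph $\Gamma$, let $C(\Gamma)$ be the tensor product of its pieces over
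the polynomial ring over $R$ in all marks. We regard it as a factorization over
the ring $S$ of the boundary marks. Its potential is $\omega=\sum\pm W(x_i)$,
summed over the boundary, with a plus sign at outgoing points. The reduction
$\ov C(\Gamma)$ is the factorization of Khovanov and Rozansky. Here is the
first statement we quote.

\begin{factA}[{\cite[Sections 1 and 7]{KR}; see also
\cite[Theorem 1.3 and its proof]{W1}}]
If $\Gamma$ has no boundary, the cohomology of the $2$-periodic complex
$\ov C(\Gamma)$ is finite-dimensional and lies in a single parity.
\end{factA}

We need two observations about pieces.

\begin{itemize}
\item[(i)] For every mark $y$, multiplication by $p(y)$ on $C(\Gamma)$ is
null-homotopic, by a homotopy linear in all marks. To see this, take a piece
ending at $y$ and differentiate its equation $d^2=\sum\pm W(x_i)$ to get
$$(\partial_yd)\,d+d\,(\partial_yd)=\pm(n+1)p(y).$$
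If two ends of the piece carry the same mark, differentiate before identifying
their variables.

\item[(ii)] Up to shifts, the dual of $\{b,c\}$ is $\{b,-c\}$. Reversing the
orientation of a piece changes the signs of its potential and of $x-y$, or of
$c_1$ and $c_2$. So, up to shifts, the dual of a piece is isomorphic to the
reversed piece.
\end{itemize}

\head{Morphisms between graphs:}
The next proof rests on the familiar description of a morphism space as the
cohomology of a closed graph. We derive that description by local duality.

\begin{proposition}\label{hom}
Let $\Gamma$ and $\Gamma'$ be graphs with the same oriented boundary. Then
$\Ext_S(C(\Gamma),C(\Gamma'))$ is a finitely generated graded free $R$-module,
and reduction induces an isomorphism
$$\Ext_S(C(\Gamma),C(\Gamma'))\otimes_RR/\ba\ \cong\
\Ext_{\ov S}(\ov C(\Gamma),\ov C(\Gamma')).$$
\end{proposition}

\emph{Proof:} Put $K=C(\Gamma)$. Let $\mathbf y=(y_1,\dots,y_m)$ be the
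interior marks of $\Gamma$, named differently from those of $\Gamma'$. We first
move these variables into the ground ring, one at a time.

Let $T=S[y_1,\dots,y_{j-1}]$ and $y=y_j$, and let $M$ be a factorization of
$\omega$ over $T$ or over $\ov T$. Write $M((y^{-1}))$ for the span of the
homogeneous series $\sum_{i\leq i_0}m_iy^i$ with $m_i\in M$. Sending such a
series to the map $y^k\mapsto m_{-k-1}$ gives an exact sequence of
$T[y]$-modules, compatible with $d$:
$$0\longrightarrow M[y]\longrightarrow M((y^{-1}))\longrightarrow
\Hom_T(T[y],M)\longrightarrow0.$$
Apply $\Hom_{T[y]}(K,-)$, which is exact because $K$ is free. By adjunction,
the last term becomes $\Hom_T(K,M)$. The middle term becomes acyclic, because
$p(y)$ is null-homotopic on $K$ by (i) and, being monic, is invertible on
$M((y^{-1}))$. The connecting map is therefore an isomorphism, up to shifts,
$$\Ext_T(K,M)\cong\Ext_{T[y]}(K,M[y]),$$
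and it is natural in $M$.

Use this for $j=1,\dots,m$, starting once with $C(\Gamma')$ and once with
$\ov C(\Gamma')$. The two $\Ext$ groups in the statement are then identified,
compatibly with reduction, with the cohomology of
$$X=\Hom_{S[\mathbf y]}\bigl(K,\,C(\Gamma')[\mathbf y]\bigr)$$
and of $\ov X$. Here we use that $K$ has finite rank over $S[\mathbf y]$. For
the same reason $X=K^*\otimes_SC(\Gamma')$, where $K^*$ is the dual of $K$ over
$S[\mathbf y]$.

Let $\Gamma^\dagger$ be the reflection of $\Gamma$ in the boundary circle, with
all orientations reversed. By (ii), $X\cong C(\Gamma^\dagger\cup\Gamma')$ up to
shifts. The graph $\Gamma^\dagger\cup\Gamma'$ is planar and has no boundary, so
Fact A and Lemma \ref{nak} finish the proof. $\square$

\head{The maps $\chi_0$ and $\chi_1$:}
Let $\Gamma^0$ consist of two parallel arcs, and let $\Gamma^1$ be the thick
edge with the same boundary. Khovanov and Rozansky define even maps of degree
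$1$ from $\ov C(\Gamma^0)$ to $\ov C(\Gamma^1)$ and back. By Proposition
\ref{hom}, their homotopy classes lift to even maps of degree $1$,
$$\chi_0:C(\Gamma^0)\to C(\Gamma^1),\qquad\chi_1:C(\Gamma^1)\to C(\Gamma^0).$$
Fix any such lifts. The matrices written down in \cite{Kr} are one choice, so
what follows applies to Krasner's complex. We will not need the formulas.

\section{Tangles and complexes}

Let $D$ be a diagram of an oriented tangle in a disk. Surround each crossing by
four interior marks of its own, mark the boundary points, and put at least one
mark on each crossingless circle. Further marks are allowed. Positive and
negative crossings are assigned, respectively, the complexes
$$C(\Gamma^0)\{1-n\}\xrightarrow{\ \chi_0\ }C(\Gamma^1)\{-n\}
\qquad\text{and}\qquad
C(\Gamma^1)\{n\}\xrightarrow{\ \chi_1\ }C(\Gamma^0)\{n-1\},$$
with $\Gamma^0$ in cohomological degree $0$. As in \cite{W1}, we shift both by
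$\langle1\rangle$ so that curls do not change the parity. This normalization
has no effect on the bigraded homology of a link.

Let $C(D)$ be the tensor product of these complexes and of the factorizations
of the arcs of $D$. It is a bounded complex over $hmf_\omega$, and its terms
are finite sums of shifted factorizations of graphs. We write $\simeq$ for
homotopy equivalence of such complexes, preserving all gradings. The reduction
$\ov C(D)$ is the Khovanov--Rozansky complex. Here is the second statement we
quote.

\begin{factB}[{\cite[Proposition 35 and Theorem 2]{KR}}]
If $D$ and $D'$ are marked diagrams of the same tangle, then
$\ov C(D)\simeq\ov C(D')$ as complexes over $hmf_{\ov\omega}$.
\end{factB}

The construction is local. Suppose that $D$ is cut out of a larger diagram
along marks, where two ends of $D$ may lie at the same mark. The complex of the
larger diagram is obtained by tensoring $C(D)$ over $S$ with the complex of the
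remaining pieces. This operation preserves homotopies of factorizations and of
complexes. So an equivalence $C(D)\simeq C(D')$ gives an equivalence between
any two diagrams that differ by replacing $D$ with $D'$.

\begin{theorem}\label{tangle}
If $D$ and $D'$ are marked diagrams of the same tangle, then
$C(D)\simeq C(D')$.
\end{theorem}

We prove this in the next section.

\head{Link homology}
For a link diagram we have $S=R$ and $\omega=0$, so the terms of $C(D)$ are
$2$-periodic complexes. Replace each term by its cohomology and forget the
parity. The result is a bounded complex $C_n(D)$ of graded $R$-modules, and we
let $H_n(D)$ be its cohomology.

\begin{corollary}\label{cor}
The complex $C_n(D)$ has all the properties stated in Theorem \ref{main}.
\end{corollary}

\emph{Proof:} Taking cohomology is an additive functor on $hmf_0$, so by
Theorem \ref{tangle} the homotopy type of $C_n(D)$ is a link invariant. By Fact
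A and Lemma \ref{nak}, for each resolution $\Gamma$ of $D$ the module
$H(C(\Gamma))$ is free of finite rank and reduces to $H(\ov C(\Gamma))$. This
identification is induced by reduction, so it commutes with the maps $\chi_0$
and $\chi_1$. Hence $C_n(D)/\ba C_n(D)$ is the complex of graded vector spaces
defined in \cite{KR}, whose Euler characteristic is $P_n(L)$. Finally, a circle
with one mark $x$ is assigned
$$R[x]\xrightarrow{\ (n+1)p(x)\ }R[x]\{1-n\}\xrightarrow{\ 0\ }R[x],$$
whose cohomology is $R[x]/(p(x))\{1-n\}$. $\square$

\section{Invariance under the Reidemeister moves}

All the moves follow from one statement.

\begin{proposition}\label{lift}
Let $D$ and $N$ be marked diagrams of the same tangle, and suppose that $N$ has
no crossings. Then $C(N)\simeq C(D)$.
\end{proposition}

\emph{Proof:} Let $E$ and $F$ be bounded complexes over $hmf_\omega$ whose
terms are finite sums of shifted factorizations of graphs. Form the complex of
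morphisms
$$X(E,F)^i=\bigoplus_j\Ext_S(E^j,F^{j+i}),\qquad
\partial f=d_Ff-(-1)^ifd_E,$$
where $d_E$ and $d_F$ are the differentials of the complexes $E$ and $F$. The
even elements of degree $0$ in $H^0(X(E,F))$ are the homotopy classes of chain
maps $E\to F$. By Proposition \ref{hom}, $X(E,F)$ is a complex of finitely
generated graded free $R$-modules, and its reduction is $X(\ov E,\ov F)$.

Fact B gives an equivalence $g:\ov C(N)\to\ov C(D)$. Composition with $g$ is a
homotopy equivalence
$$X(\ov C(N),\ov C(N))\longrightarrow X(\ov C(N),\ov C(D)).$$
The left-hand complex is zero outside cohomological degree $0$, because $N$ has
no crossings. So Lemma \ref{nak} applies to $X(C(N),C(D))$, and the class of
$g$ is the reduction of a class in $H^0(X(C(N),C(D)))$. Taking the even
component of degree $0$, we obtain a chain map $f:C(N)\to C(D)$ with $\ov f$
homotopic to $g$.

Let $E$ be the cone of $f$. Since $\ov f$ is an equivalence, $\ov E$ is
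contractible, and so $X(\ov E,\ov E)$ is acyclic. By Lemma \ref{nak}, $X(E,E)$
is acyclic too. In particular the identity of $E$ is a boundary. Thus $E$ is
contractible and $f$ is an equivalence. $\square$

\medskip
By locality, Theorem \ref{tangle} reduces to the following cases, in which all
orientations are allowed.

\head{Marks:}
Any two markings of a diagram are related by adding and removing marks in the
interiors of arcs. Apply Proposition \ref{lift} with $N$ an arc and $D$ the
same arc with one more mark.

\head{R1 and R2:}
One side of each move has no crossings, so Proposition \ref{lift} applies.

\head{R3:}
If orientations are ignored, the two sides $D$ and $D'$ of the move are
diagrams of the same braid on three strands. Let $D^{-1}$ be the diagram of the
inverse of the braid word $D$, oriented so that $DD^{-1}D'$ is an oriented
diagram. Both $D^{-1}D'$ and $DD^{-1}$ represent crossingless tangles.
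Applying Proposition \ref{lift} to each of them gives
$$C(D)\simeq C\bigl(D\,(D^{-1}D')\bigr)=C\bigl((DD^{-1})\,D'\bigr)\simeq C(D').$$

This proves Theorem \ref{tangle}, and Theorem \ref{main} follows by Corollary
\ref{cor}. $\square$

\section{Remarks}

We used only that $R$ is a polynomial ring over $\Q$ with generators of
positive degree, and that $p$ is monic and homogeneous with $\ov p=x^n$. The
proof therefore works unchanged if the term $a_{n-1}x^{n-1}$ is retained. The
invariant of the unknot is then $H^*_{U(n)}(\mathbb{CP}^{n-1},\Q)$ itself.
Homotopy equivalences survive base change, so every specialization of the $a_i$
also gives a link invariant, graded by cohomological degree.

The argument does not reprove the theorem of Khovanov and Rozansky, and it does
not give formulas for the Reidemeister maps. Wu \cite{W3} notes that ordinary
invariance follows from equivariant invariance by setting $a_i=0$. We have
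shown that, given the parity of closed graphs, the converse holds as well.

\end{document}
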